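\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hn}{\mathbb{H}_{n}}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\Cp}{\mathcal{C}_{+}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{Range}}

\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Problem}{Problem}
\newtheorem{Definition}{Definition}

\begin{document}

\title{A Convex Characterization of All \\ Vector ARMA Solutions of the \\ Multivariable Spectral Estimation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectra of an $m$-channel process that match the state covariance of a filter bank of order $n$. We show that maximizing the entropy plus a matrix-weighted prediction error always gives a unique spectrum, of degree at most $n-m$. Conversely, for covariance extension with $p$ lags, every vector ARMA$(p,p)$ solution is obtained in this way, and the same holds for the corresponding class of a general bank. This yields an estimator with a matrix-valued prior whose order is the maximum, rather than the sum, of the orders of the prior and of the data. We also prove that the solution set is diffeomorphic to a Euclidean space, smoothly in the data.
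\end{abstract}

\section{Introduction}

A basic problem of spectral estimation is to find spectral densities of low degree that agree with finitely many second-order statistics. In the formulation of Georgiou and Lindquist \cite{GL03}, a spectrum is selected on the basis of
\begin{enumerate}[(i)]
\item the steady-state covariance of a bank of filters driven by the process, and
\item a prior spectrum, which serves as a design parameter.
\end{enumerate}
When the bank is a delay line, this is Kalman's \emph{rational covariance extension problem} \cite{Kal81}. Other banks lead to \emph{Nevanlinna--Pick interpolation with a degree constraint} \cite{BGL01}.

For scalar processes, the theory rests on two facts. The solutions whose degree does not exceed that of the maximum entropy solution form a smooth cell \cite{BL89,BLGM95}. They are also exactly the optimizers of a family of strictly convex problems \cite{BGL98,BGL01,GL03}. Later work turned to computing them. Pavon and Ferrante proposed a fixed-point algorithm \cite{PF06}, whose local convergence was proved in \cite{FRT11}. Baggio \cite{Bag18} showed that it never increases the dual cost and that its trajectories approach its set of fixed points. These results are the starting point of our work, and they all concern a single channel.

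For several channels, the underlying convex theory has itself been incomplete. With a scalar prior, the Kullback--Leibler criterion keeps the degree low \cite{BLN03}. For $m$ channels and $p$ lags, however, it reaches a family with $p$ parameters inside a solution set with $m^{2}p$ parameters. The Hellinger, Itakura--Saito and Beta criteria accept matrix-valued priors \cite{FPR08,FMP12,Z14}, but their degree bounds add the order of the prior to at least that of the bank. One can instead prescribe a matrix moving-average part. Existence then follows from topological degree theory \cite{G83,TG10,FPZ10,ZB19}, without a convex problem behind it; see \cite{CL20} for the obstacles. The related map of \cite{G06} is not injective \cite{Zhu19}. A recent convex method for vector ARMA models \cite{ZZ26} uses regularized cepstral matching. To our knowledge, no family of convex problems was known whose optimizers are exactly the low-degree multivariable solutions.

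In this paper we give such a family, and we establish both scalar facts for any number of channels. The criterion is the entropy plus the error with which the filter state can be estimated from the future of the process, weighted by a matrix $\Pi\geq0$. Every weight gives a unique low-degree solution, and every solution in the class comes from some weight (Theorem~\ref{thm:main}). The solution is computed from a determinant maximization problem of order $n$ (Theorem~\ref{thm:maxdet}). A matrix-valued prior can be imposed without adding its order to that of the bank (Theorem~\ref{thm:prior}). Finally, the solution set is a cell (Theorem~\ref{thm:cell}).

Several ingredients are classical. The inequality between covariances and impulse response coefficients in Theorem~\ref{thm:maxdet} goes back to \cite{MR76,In83}; see \cite{En11} for filter banks. It was shown in \cite{Ih84,Fr85} that ARMA processes maximize entropy when both kinds of data are \emph{prescribed}. Here the impulse response is free, and the criterion selects it. Lemma~\ref{lem:lift} is a form of the positive real lemma combined with the change of variables used for state feedback \cite{BEFB94}. Convex lifts of this kind have been used to study the connectivity of sets of controllers \cite{HZ23}.

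{\em Paper structure.} Section~\ref{sec:prob} describes the class of solutions and the criterion. Section~\ref{sec:prelim} contains five lemmas. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} discusses what they leave open.

{\em Notation.} The unit circle is $\T$, and $\int$ is integration over $\T$ with respect to the normalized Lebesgue measure. A star denotes the Hermitian transpose, taken pointwise on $\T$ for functions. The space of $n\times n$ Hermitian matrices is $\Hn$. The spaces $L^{2}_{+}$ and $L^{2}_{-}$ consist of the square-integrable matrix functions that contain only powers $z^{k}$ with $k\geq0$ and $k<0$, respectively. \emph{Analytic} means analytic on a neighborhood of the closed unit disc. An analytic function that is skew-Hermitian on $\T$ is constant. So is an analytic function that has an analytic inverse and is unitary on $\T$.

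We write $\Cp$ for the continuous $m\times m$ functions that are positive definite on $\T$. Every rational $\Phi\in\Cp$ factors as $WW^{*}$ with $W$ and $W^{-1}$ rational and analytic. This \emph{outer factor} is unique up to a constant unitary matrix on the right \cite{LP15}. The \emph{degree} of $\Phi$ is the McMillan degree of $W$.

\section{Problem statement}\label{sec:prob}

We first define the solutions to be described, and then the optimization problem that will produce them.

\subsection{Spectral estimation with a degree constraint}

Let $y$ be a zero-mean stationary process with values in $\C^{m}$, and let
\[
x(t+1)=Ax(t)+By(t),\qquad A\in\C^{n\times n},\quad B\in\C^{n\times m},\quad n>m,
\]
with $A$ Schur stable and $(A,B)$ reachable. We assume that $y(t-1)$ can be read off from $x(t)$. That is, there is $C_{0}\in\C^{m\times n}$ with
\begin{equation}\label{eq:C0}
C_{0}A=0,\qquad C_{0}B=I.
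\end{equation}
Remark~\ref{rem:prior} covers banks without this property. By \eqref{eq:C0} and reachability, $\dim\ker A=m$. We fix $N\in\C^{n\times m}$ whose columns span $\ker A$.

For a matrix $v$ with $n$ rows, put $G_{v}(z):=(zI-A)^{-1}v\in L^{2}_{-}$, and let $G:=G_{B}$. Define
\[
\Ly(X):=\sum_{k\geq0}A^{k}XA^{*k},\qquad \Ly^{*}(X):=\sum_{k\geq0}A^{*k}XA^{k},
\]
so that $\int G_{u}G_{v}^{*}=\Ly(uv^{*})$. Comparing Fourier coefficients shows that, for $f=\sum_{k}f_{k}z^{k}\in L^{2}_{+}$,
\begin{equation}\label{eq:split}
Gf=G_{v}+H,\qquad v=\sum_{k\geq0}A^{k}Bf_{k},\qquad H\in L^{2}_{+},\qquad C_{0}v=f_{0}.
\end{equation}
If $y$ has spectrum $\Phi$, then $x$ has covariance $\Gamma\Phi:=\int G\Phi G^{*}$. On continuous Hermitian functions, the operator $\Gamma$ has range \cite{G02}
\[
\ran\Gamma=\{\,\Sigma\in\Hn\,:\,\Sigma-A\Sigma A^{*}=Bh^{*}+hB^{*}\text{ for some }h\in\C^{n\times m}\,\}.
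\]
The set of admissible data is the convex set $\D:=\{\Sigma\in\ran\Gamma:\Sigma>0\}$.

For $C\in\C^{m\times n}$ and $v\in\C^{n\times m}$, consider the pencil
\[
M_{C,v}(z):=\begin{bmatrix}zI-A&-v\\ C&0\end{bmatrix},\qquad \det M_{C,v}=\det(zI-A)\det(CG_{v}).
\]
We call $(C,v)$ \emph{maximum-phase} if $M_{C,v}(z)$ is invertible for $|z|\leq1$. In that case $G_{v}(CG_{v})^{-1}$ is analytic, because it is a block of $M_{C,v}^{-1}$. If $(C,B)$ is maximum-phase and $v$ has any number of columns, the equations
\begin{equation}\label{eq:HW}
(zI-A)H-BW=-v,\qquad CH=0
\end{equation}
have a unique solution. It is analytic and is given by
\[
W_{v}:=(CG)^{-1}CG_{v},\qquad H_{v}:=GW_{v}-G_{v}.
\]

\begin{Definition}
A \emph{model} is a pair $(C,w)$ such that both $(C,B)$ and $(C,w)$ are maximum-phase. Its \emph{spectrum} is $\Phi=WW^{*}$, where $W:=W_{w}$.
\end{Definition}

Since $\det M_{C,w}=\det W\det M_{C,B}$, the function $W$ is the outer factor of $\Phi$. By \eqref{eq:split}, $C_{0}w=W(0)$, which is invertible. We identify $(C,w)$ with $(YC,wU)$ for $Y$ invertible and $U$ unitary.

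\begin{Remark}\label{rem:class}
Models form the usual class of low-degree solutions.

(a) For covariance extension with lags $0,\dots,p$, we have $n=m(p+1)$ and $G=[z^{-1}I,\dots,z^{-p-1}I]^{\top}$. Then $CG=z^{-p-1}a(z)$ and $CG_{w}=z^{-p-1}b(z)$, where $a$ and $b$ are matrix polynomials of degree at most $p$. The polynomial $a$ is arbitrary, and so is $b$ once $a(0)$ is invertible. Models are therefore exactly the vector ARMA$(p,p)$ models $W=a^{-1}b$ with $\det a$ and $\det b$ free of zeros in $|z|\leq1$. Our convention makes them innovation models in reversed time. Reversing the time direction of the data gives the forward ones.

(b) For any bank, a model has degree at most $n-m$. Indeed, let the columns of $V$ be a basis of $\ker C$. Invertibility of $M_{C,B}(0)$ means that $[AV,\,B]$ is invertible, so we can write
\[
V=AVF+BJ,\qquad w=AVK+BW_{0}.
\]
Then \eqref{eq:HW} gives $W=W_{0}+zJ(I-zF)^{-1}K$, with $F$ of order $n-m$.

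(c) A generic spectrum of degree $n-m$ is the spectrum of a model. To see this, write its outer factor as in (b), with $F$ Schur stable, and solve $V=AVF+BJ$ for $V$. Suppose that $[AV,\,B]$ is invertible, and choose $C$ with $\ker C=\ran V$. The identity
\[
(zI-A)V\xi-B\eta=AV(zF-I)\xi+B(zJ\xi-\eta)
\]
shows that $(C,B)$ is maximum-phase. The $L^{2}_{+}$ part of $GW$ is $V(I-zF)^{-1}K$, so $W$ solves \eqref{eq:HW} for some $v=w$. Finally, $\det[AV,\,B]$ is a rational function of $(F,J)$. It is not identically zero, by (b) and because models exist (Lemma~\ref{lem:lift}). \hfill$\diamondsuit$
\end{Remark}

\begin{Problem}\label{prob:all}
Given $\Sigma\in\D$, describe all models whose spectrum satisfies $\Gamma\Phi=\Sigma$.
\end{Problem}

As in the scalar theory, models with pole--zero cancellations are included, so distinct models may have the same spectrum.

\subsection{A prediction-error criterion}

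For $\Phi\in\Cp$ and a \emph{weight} $\Pi\in\Hn$, $\Pi\geq0$, define
\[
\mathbb{E}_{\Pi}(\Phi):=\inf_{K\in L^{2}_{+}}\int\tr\big[\Pi(G-K)\Phi(G-K)^{*}\big].
\]
This is the least weighted mean-square error in estimating $x(0)$ from $y(0),y(1),\dots$. For covariance extension, it weights the errors of prediction $1,\dots,p+1$ steps into the past. It is concave in $\Phi$, being an infimum of linear functionals. Hence
\[
\mathbb{I}_{\Pi}(\Phi):=\int\log\det\Phi+\mathbb{E}_{\Pi}(\Phi)
\]
is strictly concave.

\begin{Problem}\label{prob:opt}
Given $\Sigma\in\D$ and $\Pi\geq0$, maximize $\mathbb{I}_{\Pi}(\Phi)$ over all $\Phi\in\Cp$ with $\Gamma\Phi=\Sigma$.
\end{Problem}

Problem~\ref{prob:opt} imposes neither rationality nor a degree bound. For $\Pi=0$ it is the maximum entropy problem.

\section{Preliminary results}\label{sec:prelim}

We begin by showing that $C$ and the data determine the spectrum. The condition $CG\Phi\in L^{2}_{-}$ below is the filter-bank form of the extended Yule--Walker equations.

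\begin{Lemma}\label{lem:YW}
Let $(C,B)$ be maximum-phase and let $\Sigma\in\ran\Gamma$.
\begin{enumerate}[(i)]
\item Exactly one continuous Hermitian $\Phi$ satisfies $\Gamma\Phi=\Sigma$ and $CG\Phi\in L^{2}_{-}$. It is rational, and we denote it by $\Phi_{C,\Sigma}$.
\item For $z\in\T$ and $\eta\in\C^{m}$, there are vectors $u,\xi$ such that
\[
u^{*}(zI-A)=\xi^{*}C,\qquad u^{*}B=\eta^{*},\qquad \eta^{*}\Phi_{C,\Sigma}(z)\eta=u^{*}(\Sigma-A\Sigma A^{*})u.
\]
\item If $C\Sigma=0$, then $\Sigma=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Choose $h$ with $\Sigma-A\Sigma A^{*}=Bh^{*}+hB^{*}$. Adding to $h$ a term $B\Omega$ with $\Omega$ skew-Hermitian, we may assume that $C_{0}h$ is Hermitian. This determines $h$: multiplying the equation by $C_{0}^{*}$ gives $h=\Sigma C_{0}^{*}-\frac12BC_{0}\Sigma C_{0}^{*}$.

Write a Hermitian $\Phi$ as $f+f^{*}$, with $f\in L^{2}_{+}$ and $f_{0}$ Hermitian, and split $Gf=G_{v}+H$ as in \eqref{eq:split}. Then $\Gamma\Phi=\Ly(vB^{*}+Bv^{*})$ and $C_{0}v$ is Hermitian. So $\Gamma\Phi=\Sigma$ if and only if $v=h$. Since $Gf^{*}\in L^{2}_{-}$, we have $CG\Phi\in L^{2}_{-}$ if and only if $CH=0$. Together, these conditions are \eqref{eq:HW} with $v=h$. Their only solution is $f=W_{h}$, and $W_{h}(0)=C_{0}h$ is indeed Hermitian. Thus $\Phi_{C,\Sigma}=W_{h}+W_{h}^{*}$.

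(ii) Take $\xi^{*}=\eta^{*}(CG(z))^{-1}$ and $u^{*}=\xi^{*}C(zI-A)^{-1}$. Then $u^{*}B=\eta^{*}$ and $u^{*}h=\eta^{*}W_{h}(z)$. Hence $\eta^{*}\Phi_{C,\Sigma}\eta=u^{*}(hB^{*}+Bh^{*})u$.

(iii) If $C\Sigma=0$, the vector $u$ in (ii) satisfies $u^{*}A\Sigma=zu^{*}\Sigma$. Therefore $u^{*}A\Sigma A^{*}u=u^{*}\Sigma u$. It follows that $\Phi_{C,\Sigma}=0$, and so $\Sigma=\Gamma\Phi_{C,\Sigma}=0$.
\end{proof}

The next lemma relates $\Phi_{C,\Sigma}$ to models.

\begin{Lemma}\label{lem:factor}
Let $(C,B)$ be maximum-phase.
\begin{enumerate}[(i)]
\item For every $v$, the function $\Phi=W_{v}W_{v}^{*}$ satisfies $CG\Phi\in L^{2}_{-}$ and
\[
\Gamma\Phi=\Ly(vv^{*})+P_{v},\qquad P_{v}:=\int H_{v}H_{v}^{*}\geq0,\qquad CP_{v}=0.
\]
\item If $\Phi_{C,\Sigma}>0$ on $\T$, then it is the spectrum of a model $(C,w)$, and $w$ is unique up to a unitary factor.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), note that $CG\Phi=CG_{v}W_{v}^{*}$, and that the splitting $GW_{v}=G_{v}+H_{v}$ is orthogonal. For (ii), let $W$ be the outer factor of $\Phi_{C,\Sigma}$, and split $GW=G_{w}+H$. Since $CGW=(CG\Phi_{C,\Sigma})W^{-*}\in L^{2}_{-}$, we get $CH=0$. Hence $W=W_{w}$, and $\det M_{C,w}=\det W\det M_{C,B}$ has no zeros in the closed disc. Uniqueness of $w$ follows from that of $W$.
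\end{proof}

If $(C,B)$ is maximum-phase, then $CN$ is invertible, as one sees from $M_{C,B}(0)$. We may therefore normalize $C$ to lie in the affine space
\[
\Aff:=\{\,C\in\C^{m\times n}\,:\,CN=I\,\},
\]
which has complex dimension $m(n-m)$. By Lemmas~\ref{lem:YW} and~\ref{lem:factor}, the solutions of Problem~\ref{prob:all} correspond one-to-one to the points of
\[
\Sol_{\Sigma}:=\{\,C\in\Aff\,:\,(C,B)\text{ is maximum-phase and }\Phi_{C,\Sigma}>0\text{ on }\T\,\}.
\]
For covariance extension, $\Sol_{\Sigma}$ is the set of autoregressive polynomials of the solutions, normalized by $a(0)=I$.

This set is the image of a convex set. Let
\[
X(P):=(\Sigma-P)-A(\Sigma-P)A^{*},\qquad \mathcal{Y}_{\Sigma}:=\{\,P\in\Hn\,:\,P>0,\ X(P)>0\,\},
\]
and put $\pi(P):=(N^{*}P^{-1}N)^{-1}N^{*}P^{-1}\in\Aff$. For $P>0$ and $C\in\Aff$, the equation $CPA^{*}=0$ says that the columns of $PC^{*}$ lie in $\ran N$. Consequently,
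\begin{equation}\label{eq:fibre}
\pi(P)=C\quad\Longleftrightarrow\quad CPA^{*}=0.
\end{equation}

\begin{Lemma}\label{lem:lift}
For $\Sigma\in\D$, the set $\mathcal{Y}_{\Sigma}$ is nonempty, bounded, open and convex, and $\pi(\mathcal{Y}_{\Sigma})=\Sol_{\Sigma}$.
\end{Lemma}

\begin{proof}
The set contains $\Sigma-\varepsilon\Ly(I)$ for small $\varepsilon>0$. It is bounded because $\Sigma-P=\Ly(X(P))>0$.

Let $P\in\mathcal{Y}_{\Sigma}$ and $C=\pi(P)$. Suppose that $|z|\leq1$ and $u^{*}(zI-A)=\xi^{*}C$. Multiplying by $PA^{*}u$ and using \eqref{eq:fibre} gives $u^{*}APA^{*}u=z\,u^{*}PA^{*}u$. By the Cauchy--Schwarz inequality, $u^{*}APA^{*}u\leq u^{*}Pu$. Thus
\begin{equation}\label{eq:diss}
u^{*}(\Sigma-A\Sigma A^{*})u\geq u^{*}X(P)u.
\end{equation}
If also $u^{*}B=0$, the left-hand side vanishes, so $u=0$ and then $\xi=0$. Hence $M_{C,B}(z)$ has no left null vector, and $(C,B)$ is maximum-phase. Lemma~\ref{lem:YW}(ii) and \eqref{eq:diss} now give $\Phi_{C,\Sigma}>0$.

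Conversely, let $C\in\Sol_{\Sigma}$, and consider $W_{I}$, $H_{I}$, $P_{I}$ corresponding to $v=I_{n}$. For small $\varepsilon>0$, the function $\Phi':=\Phi_{C,\Sigma}-\varepsilon W_{I}W_{I}^{*}$ is positive definite, and $CG\Phi'\in L^{2}_{-}$. By Lemmas~\ref{lem:YW} and~\ref{lem:factor}, $\Phi'=W_{w}W_{w}^{*}$ for some $w$, and
\[
\Sigma=\Ly(ww^{*}+\varepsilon I)+P_{0},\qquad P_{0}:=P_{w}+\varepsilon P_{I},\qquad CP_{0}=0.
\]
In particular, $X(P_{0})>0$. Equation \eqref{eq:HW} at $z=0$ shows that $H_{I}(0)A\zeta=\zeta$ for every $\zeta\in\ker C$. Since $P_{I}\geq H_{I}(0)H_{I}(0)^{*}$, the range of $P_{0}$ is $\ker C$, which is complementary to $\ran N$. For small $\delta>0$, the matrix $P:=P_{0}+\delta NN^{*}$ therefore belongs to $\mathcal{Y}_{\Sigma}$ and satisfies $CPA^{*}=0$.
\end{proof}

We also need the zero dynamics of a model.

\begin{Lemma}\label{lem:zero}
Let $(C,w)$ be a model. Let $L\in\C^{(n-m)\times n}$ have kernel $\ran w$. There is a basis matrix $V$ of $\ker C$ with $LAV=I$. The matrix $Z:=LV$ is Schur stable, and $(C_{0}V,Z)$ is observable. Every $S\in\Hn$ with $Sw=0$ has the form $L^{*}S_{0}L$, and
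\begin{equation}\label{eq:stein}
V^{*}(A^{*}SA-S)V=S_{0}-Z^{*}S_{0}Z.
\end{equation}
\end{Lemma}

\begin{proof}
For any basis matrix $V$ of $\ker C$, invertibility of $M_{C,w}(z)$ is equivalent to that of $L(zI-A)V$. Taking $z=0$ allows the normalization $LAV=I$. Then $zZ-I$ is invertible for $|z|\leq1$, so $Z$ is Schur stable.

Suppose $Z\xi=\mu\xi$ and $C_{0}V\xi=0$. Then $L(I-\mu A)V\xi=0$, so $(I-\mu A)V\xi=w\eta$ for some $\eta$. Applying $C_{0}$ gives $W(0)\eta=0$, hence $\eta=0$. Since $|\mu|<1$, it follows that $\xi=0$. The last assertion is immediate.
\end{proof}

Finally, we derive optimality conditions for Problem~\ref{prob:opt}. For a model $(C,w)$, put
\[
E:=\Ly(ww^{*}),\qquad D:=C_{0}ww^{*}C_{0}^{*}>0,\qquad R:=G_{w}W^{-1}=G-H_{w}W^{-1}.
\]
We have $R-G\in L^{2}_{+}$ and $R\Phi=G_{w}W^{*}\in L^{2}_{-}$. By orthogonality, $R$ attains the infimum that defines $\mathbb{E}_{\Pi}(\Phi)$:
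\begin{equation}\label{eq:Ropt}
\mathbb{E}_{\Pi}(\Phi)=\int\tr(R^{*}\Pi R\,\Phi)=\tr(\Pi E).
\end{equation}
Given $\Sigma\in\D$ and $\Pi\geq0$, let $S\in\Hn$ solve
\begin{equation}\label{eq:S}
S-A^{*}SA=C^{*}C-\Pi-C_{0}^{*}D^{-1}C_{0},
\end{equation}
and define the residuals
\[
\rho_{1}:=C(\Sigma-E),\qquad \rho_{2}:=Sw.
\]
We call $(C,w)$ \emph{stationary} for $(\Sigma,\Pi)$ if $\rho_{1}=0$ and $\rho_{2}=0$. Here $C$ is not normalized to lie in $\Aff$. Since $S=\Ly^{*}(C^{*}C-\Pi)-C_{0}^{*}D^{-1}C_{0}$, the residuals $\rho_{1}$ and $-\rho_{2}$ are, up to a factor of two, the partial gradients of
\[
\mathbb{J}(C,w):=\tr(C\Sigma C^{*})-\tr\big(w^{*}\Ly^{*}(C^{*}C-\Pi)w\big)+\log\det D.
\]

\begin{Lemma}\label{lem:stat}
For every model, with $Q:=G^{*}C^{*}CG$,
\begin{align}
C(\Sigma-\Gamma\Phi)&=\rho_{1},\label{eq:id1}\\
W^{*}(Q-R^{*}\Pi R-\Phi^{-1})W&=\bar z\,G_{w}^{*}\rho_{2}+z\rho_{2}^{*}G_{w}-w^{*}\rho_{2}\quad\text{on }\T.\label{eq:id2}
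\end{align}
If $(C,w)$ is stationary, its spectrum is the unique solution of Problem~\ref{prob:opt}. Moreover, every other stationary model for $(\Sigma,\Pi)$ is $(U_{1}C,wU_{2})$ with $U_{1},U_{2}$ unitary.
\end{Lemma}

\begin{proof}
Identity \eqref{eq:id1} follows from Lemma~\ref{lem:factor}(i). For \eqref{eq:id2}, multiply \eqref{eq:S} by $G_{w}^{*}$ on the left and by $G_{w}$ on the right. Then use
\[
AG_{w}=zG_{w}-w,\qquad CG_{w}=CGW,\qquad G_{w}=RW,\qquad C_{0}G_{w}=z^{-1}W(0).
\]

Let $(C,w)$ be stationary. By \eqref{eq:id1} and Lemma~\ref{lem:YW}(iii), $\Gamma\Phi=\Sigma$. By \eqref{eq:id2},
\begin{equation}\label{eq:Q}
Q=R^{*}\Pi R+\Phi^{-1}.
\end{equation}
For any $\Phi'\in\Cp$ with $\Gamma\Phi'=\Sigma$, we obtain
\[
\mathbb{I}_{\Pi}(\Phi')\leq\int\big[\log\det\Phi'+\tr(R^{*}\Pi R\,\Phi')\big]
=\tr(C\Sigma C^{*})+\int\big[\log\det\Phi'-\tr(\Phi^{-1}\Phi')\big].
\]
By \eqref{eq:Ropt}, equality holds for $\Phi'=\Phi$. The last integrand has its unique maximum at $\Phi'=\Phi$, which proves optimality and uniqueness.

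A second stationary model $(C',w')$ thus has the same spectrum. Hence $w'=wU_{2}$, and the two models have the same $R$. By \eqref{eq:Q}, they have the same $Q$. The function $C'G(CG)^{-1}$ is then unitary on $\T$, and it and its inverse are analytic. So it is a constant $U_{1}$, and reachability gives $C'=U_{1}C$.
\end{proof}

\section{Main results}\label{sec:main}

Our first theorem says that the solutions of Problem~\ref{prob:all} are exactly those produced by Problem~\ref{prob:opt} as the weight varies.

\begin{Theorem}\label{thm:main}
Let $\Sigma\in\D$.
\begin{enumerate}[(i)]
\item For every $\Pi\geq0$, a stationary model exists. Consequently, Problem~\ref{prob:opt} has a unique solution $\hat\Phi(\Sigma,\Pi)$, and this solution is rational of degree at most $n-m$. The corresponding point $\hat C(\Sigma,\Pi)\in\Sol_{\Sigma}$ depends real-analytically on $(\Sigma,\Pi)$.
\item Every $C\in\Sol_{\Sigma}$ equals $\hat C(\Sigma,\Pi)$ for some $\Pi>0$. If $(C,w)$ is its model, the weights that produce $C$ form the convex set of all positive semi-definite matrices
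\begin{equation}\label{eq:weights}
\Pi=C^{*}YC+A^{*}SA-S-C_{0}^{*}D^{-1}C_{0},\qquad Y>0,\quad S\in\Hn,\quad Sw=0.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: every solution is stationary for some weight.} Let $(C,w)$ be a model with $\Gamma\Phi=\Sigma$. By \eqref{eq:id1}, the model $(Y^{1/2}C,w)$ has $\rho_{1}=0$ for every $Y>0$. So it is stationary exactly when $\Pi$ has the form \eqref{eq:weights}. This set of weights is convex.

To find a positive definite one, use Lemma~\ref{lem:zero} to choose $S_{0}$ with
\[
S_{0}-Z^{*}S_{0}Z=I+V^{*}C_{0}^{*}D^{-1}C_{0}V,
\]
and let $S=L^{*}S_{0}L$. By \eqref{eq:stein}, the form $A^{*}SA-S-C_{0}^{*}D^{-1}C_{0}$ is positive definite on $\ker C$. Hence \eqref{eq:weights} is positive definite for $Y=tI$ with $t$ large. Together with Lemma~\ref{lem:stat}, this gives (ii) once (i) is proved.

Let $\mathcal{O}$ be the set of pairs $(\Sigma,\Pi)$ that admit a stationary model. It is nonempty, by Step 1 and Lemma~\ref{lem:lift}. We show that it is open and closed in the convex set $\D\times\{\Pi\geq0\}$.

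\emph{Step 2: $\mathcal{O}$ is open.} The function $\mathbb{J}$ is real-analytic and invariant under $(C,w)\mapsto(U_{1}C,wU_{2})$, with $U_{1},U_{2}$ unitary. This action is free, because $C$ and $w$ have full rank. We claim that, at a stationary model, the kernel of the Hessian of $\mathbb{J}$ is the tangent space of the orbit.

Let $(\dot C,\dot w)$ belong to the kernel, and denote derivatives in this direction by dots. Then $\dot\rho_{1}=0$ and $\dot\rho_{2}=0$. Differentiating \eqref{eq:id1} gives $C\,\Gamma\dot\Phi=0$, so $\Gamma\dot\Phi=0$ by Lemma~\ref{lem:YW}(iii). Differentiating \eqref{eq:id2} gives
\begin{equation}\label{eq:Qdot}
\dot Q=\dot R^{*}\Pi R+R^{*}\Pi\dot R-\Phi^{-1}\dot\Phi\Phi^{-1}.
\end{equation}
For every model, $R-G\in L^{2}_{+}$ and $R\Phi\in L^{2}_{-}$. Hence $\dot R\in L^{2}_{+}$ and $\dot R\Phi+R\dot\Phi\in L^{2}_{-}$, which implies
\[
\int\tr(\dot R^{*}\Pi R\,\dot\Phi)=-\int\tr(\Pi\dot R\Phi\dot R^{*}).
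\]
Since $\dot Q=G^{*}(\dot C^{*}C+C^{*}\dot C)G$ and $\Gamma\dot\Phi=0$, we conclude that
\[
0=\int\tr(\dot Q\dot\Phi)=-2\int\tr(\Pi\dot R\Phi\dot R^{*})-\int\tr\big[(\Phi^{-1}\dot\Phi)^{2}\big].
\]
Both integrals on the right are nonnegative, so $\dot\Phi=0$.

It follows that the analytic function $W^{-1}\dot W$ is skew-Hermitian on $\T$. It is therefore a constant $\Omega_{2}$, and \eqref{eq:split} gives $\dot w=w\Omega_{2}$. Then $\dot R=0$, and \eqref{eq:Qdot} gives $\dot Q=0$. So the analytic function $\dot CG(CG)^{-1}$ is also skew-Hermitian on $\T$, and equals a constant $\Omega_{1}$. By reachability, $\dot C=\Omega_{1}C$. This proves the claim.

A stationary model is thus a nondegenerate critical point of $\mathbb{J}$ on the quotient manifold. Being a model is an open condition. By the implicit function theorem, the stationary model persists, real-analytically, for nearby $(\Sigma,\Pi)$.

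\emph{Step 3: $\mathcal{O}$ is closed.} Let $(C_{k},w_{k})$ be stationary for $(\Sigma_{k},\Pi_{k})$, and let $(\Sigma_{k},\Pi_{k})\to(\Sigma,\Pi)$ with $\Sigma\in\D$. By \eqref{eq:id2},
\begin{equation}\label{eq:spec}
(C_{k}G_{w_{k}})^{*}(C_{k}G_{w_{k}})=I+G_{w_{k}}^{*}\Pi_{k}G_{w_{k}}\quad\text{on }\T.
\end{equation}
We have $w_{k}w_{k}^{*}\leq E_{k}\leq\Sigma_{k}$. Integrating the trace of \eqref{eq:spec} gives
\[
\tr(C_{k}\Sigma_{k}C_{k}^{*})=\tr(C_{k}E_{k}C_{k}^{*})=m+\tr(\Pi_{k}E_{k}).
\]
Both sequences are therefore bounded, and we may assume that $(C_{k},w_{k})\to(C,w)$.

By \eqref{eq:spec}, $\|(C_{k}G_{w_{k}})^{-1}\|\leq1$ on $\T$. Hence $\det M_{C,w}$ has no zero on $\T$. Moreover, $(C_{k}G)^{-1}=W_{k}(C_{k}G_{w_{k}})^{-1}$, so
\[
\int\sigma_{\min}(C_{k}G)^{-2}\leq\int\tr\Phi_{k}=\tr(C_{0}\Sigma_{k}C_{0}^{*}),
\]
where $\sigma_{\min}$ is the least singular value. By Fatou's lemma, $\sigma_{\min}(CG)^{-2}$ is integrable. Since $\sigma_{\min}(CG)$ is Lipschitz on $\T$, it cannot vanish there. Thus $\det M_{C,B}$ has no zero on $\T$ either.

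By Hurwitz's theorem, neither determinant vanishes in the open disc. So $(C,w)$ is a model. In particular $D>0$, and the equations $\rho_{1}=0$ and $\rho_{2}=0$ pass to the limit.

Therefore a stationary model exists for all $(\Sigma,\Pi)$. The remaining assertions of (i) follow from Lemma~\ref{lem:stat}, Remark~\ref{rem:class}(b) and Step 2.
\end{proof}

The next theorem reduces the computation to a finite-dimensional convex program that involves no integrals.

\begin{Theorem}\label{thm:maxdet}
Let $(C,w)$ be stationary for $(\Sigma,\Pi)$. Then $E=\Ly(ww^{*})$ is the unique solution of
\begin{equation}\label{eq:maxdet}
\max_{E'\in\Hn}\ \log\det(C_{0}E'C_{0}^{*})+\tr(\Pi E')\qquad\text{subject to}\qquad AE'A^{*}\leq E'\leq\Sigma.
\end{equation}
\end{Theorem}

\begin{proof}
Write $S=L^{*}S_{0}L$ as in Lemma~\ref{lem:zero}. By \eqref{eq:S} and \eqref{eq:stein},
\[
S_{0}-Z^{*}S_{0}Z\geq V^{*}C_{0}^{*}D^{-1}C_{0}V.
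\]
Stability and observability give $S_{0}>0$. Thus $S\geq0$ and $\ker S=\ran w$.

Let $E'$ be feasible. Put $X':=E'-AE'A^{*}\geq0$ and $D':=C_{0}E'C_{0}^{*}=C_{0}X'C_{0}^{*}$, and assume $D'>0$. By \eqref{eq:S}, the objective equals
\[
\tr(CE'C^{*})-\tr(SX')+\big[\log\det D'-\tr(D^{-1}D')\big].
\]
The three terms are at most $\tr(C\Sigma C^{*})$, $0$ and $\log\det D-m$, respectively. The matrix $E$ is feasible by Lemma~\ref{lem:factor}(i), and it attains all three bounds. Any maximizer must therefore satisfy $SX'=0$ and $D'=D$. The first condition gives $X'=wYw^{*}$ for some $Y$. The second gives $Y=I$, since $C_{0}w$ is invertible. Hence $E'=E$.
\end{proof}

\begin{Remark}
The program \eqref{eq:maxdet} has the strictly feasible point $\varepsilon\Ly(I)$ for small $\varepsilon>0$. It can be solved by globally convergent interior-point methods \cite{VBW98}. From its solution, $w$ is obtained by factoring $E-AEA^{*}=ww^{*}$. If $\Sigma-E$ has rank $n-m$, then $\ker C=\ran(\Sigma-E)$, which determines $W$. In every case, $C$ is given by the maximum-phase spectral factorization
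\[
(CG_{w})^{*}(CG_{w})=I+G_{w}^{*}\Pi G_{w}.
\]
This determines $C$ up to a unitary factor, by the argument at the end of Lemma~\ref{lem:stat}. That argument applies because $(A,w)$ is reachable whenever $(C,w)$ is maximum-phase. \hfill$\diamondsuit$
\end{Remark}

We now return to estimation with a prior. Let $\Psi$ be the spectrum of any model. By Theorem~\ref{thm:main}(ii), we can choose a weight $\Pi$ with $\Psi=\hat\Phi(\Gamma\Psi,\Pi)$. Let $C_{\Psi}$ and $R_{\Psi}$ belong to the stationary model, and define
\[
\mathbb{S}(\Phi\|\Psi):=\int\big[\tr(\Psi^{-1}\Phi)-\log\det(\Psi^{-1}\Phi)-m\big]
+\Big[\int\tr(R_{\Psi}^{*}\Pi R_{\Psi}\Phi)-\mathbb{E}_{\Pi}(\Phi)\Big].
\]
The first term is the Itakura--Saito divergence. The second is the excess error incurred when the estimator designed for $\Psi$ is applied to a process with spectrum $\Phi$. Both terms are nonnegative, and $\mathbb{S}(\Phi\|\Psi)=0$ if and only if $\Phi=\Psi$.

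\begin{Theorem}\label{thm:prior}
Let $\mathcal{B}\subset\Hn$ be a closed convex set that meets $\D$. Then $\mathbb{S}(\Phi\|\Psi)$ has a unique minimizer over $\{\Phi\in\Cp:\Gamma\Phi\in\mathcal{B}\}$. The minimizer is the spectrum of a model, so its degree is at most $n-m$.
\end{Theorem}

\begin{proof}
By \eqref{eq:Q},
\[
\mathbb{S}(\Phi\|\Psi)=\tr\big(C_{\Psi}(\Gamma\Phi)C_{\Psi}^{*}\big)-\mathbb{I}_{\Pi}(\Phi)+\text{constant}.
\]
This is strictly convex, which gives uniqueness. It does not increase when $\Phi$ is replaced by $\hat\Phi(\Gamma\Phi,\Pi)$. It therefore suffices to show that the continuous function $\Sigma\mapsto\mathbb{S}(\hat\Phi(\Sigma,\Pi)\|\Psi)$ attains its minimum on $\mathcal{B}\cap\D$.

Take a minimizing sequence $\Sigma_{k}$, with stationary models $(C_{k},w_{k})$, spectra $\Phi_{k}$ and outer factors $W_{k}$. Let $\tau_{k}:=\int\tr\Phi_{k}$, and choose $\gamma>0$ with $\Psi^{-1}\geq\gamma I$. The Itakura--Saito term shows that $\gamma\tau_{k}-\int\log\det\Phi_{k}$ is bounded above. On the other hand,
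\[
\int\log\det\Phi_{k}=\log|\det W_{k}(0)|^{2}\leq m\log(\tau_{k}/m).
\]
Hence $\tau_{k}$ is bounded, and $|\det W_{k}(0)|$ is bounded away from zero.

Along a subsequence, $\Sigma_{k}\to\Sigma\in\mathcal{B}\cap\ran\Gamma$, and $W_{k}\to W$ weakly in $L^{2}_{+}$, hence locally uniformly in the open disc. By Hurwitz's theorem, $W$ is invertible throughout the open disc. Also, $w_{k}\to w$, where $w$ is associated with $W$ by \eqref{eq:split}. If $u^{*}A=\lambda u^{*}$ and $u\neq0$, then $u^{*}w=u^{*}BW(\lambda)\neq0$. Thus $(A,w)$ is reachable, and $\Sigma\geq\Ly(ww^{*})>0$. So $\Sigma\in\mathcal{B}\cap\D$, and the minimum is attained.
\end{proof}

\begin{Remark}\label{rem:prior}
Taking $\mathcal{B}=\{\Sigma\}$ gives a multivariable counterpart of the Georgiou--Lindquist problem. Other choices of $\mathcal{B}$ cover uncertain data, or data from a part of the bank only.

For example, suppose that lags $0,\dots,p$ are given and that the prior is any vector ARMA$(q,q)$ spectrum in $\Cp$. Use the delay line for $r=\max\{p,q\}$ lags, and let $\mathcal{B}$ fix the given ones. The estimate matches the data exactly and is ARMA$(r,r)$. Its degree is at most $m\max\{p,q\}$, whereas the Itakura--Saito criterion \cite{FMP12} has the bound $m(p+q)$.

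Similarly, a reachable bank of order $n_{0}$ that violates \eqref{eq:C0} is part of one of order at most $n_{0}+m$ that satisfies it. One appends the state $y(t-1)$ and restricts to the reachable subspace. \hfill$\diamondsuit$
\end{Remark}

Our last theorem gives global coordinates without redundancy. Let
\[
\Sol:=\{\,(\Sigma,C)\in\D\times\Aff\,:\,C\in\Sol_{\Sigma}\,\},
\]
which is the open set of all models, and let $\Aff_{0}:=\{\Delta\in\C^{m\times n}:\Delta N=0\}\cong\C^{m(n-m)}$.

\begin{Theorem}\label{thm:cell}
There is a diffeomorphism $\D\times\Aff_{0}\to\Sol$ of the form $(\Sigma,\Delta)\mapsto(\Sigma,\Xi(\Sigma,\Delta))$. In particular, $\Sol_{\Sigma}$ is diffeomorphic to $\C^{m(n-m)}$ for every $\Sigma\in\D$.
\end{Theorem}

\begin{proof}
We construct a function on $\Sol_{\Sigma}$ that has a single critical point, and then follow its flow.

Fix $C_{\circ}\in\Aff$. For $C\in\Aff$, the matrix $T_{C}:=I-N(C-C_{\circ})$ has inverse $I+N(C-C_{\circ})$, and it satisfies $CT_{C}=C_{\circ}$ and $AT_{C}=A$. By \eqref{eq:fibre}, the map
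\[
(C,\tilde P)\mapsto P=T_{C}\tilde PT_{C}^{*}
\]
is a diffeomorphism from $\Aff\times\{\tilde P>0:C_{\circ}\tilde PA^{*}=0\}$ onto the positive definite cone. It is linear in $\tilde P$, and $\pi(P)=C$.

On $\mathcal{Y}_{\Sigma}$, consider the barrier
\[
\beta(P):=-\log\det P-\log\det X(P).
\]
It has a positive definite Hessian and compact sublevel sets. By Lemma~\ref{lem:lift}, the function
\[
\phi(\Sigma,C):=\min\{\,\beta(P)\,:\,P\in\mathcal{Y}_{\Sigma},\ \pi(P)=C\,\}
\]
is defined on $\Sol$. The minimum is taken over an open convex set of matrices $\tilde P$. The minimizer is unique and nondegenerate, so $\phi$ is smooth.

Fix $\Sigma$. The sublevel sets of $\phi$ are the images under $\pi$ of those of $\beta$, and hence are compact. A critical point of $\phi$ lifts to a critical point of $\beta$ in the coordinates $(C,\tilde P)$. The only critical point of $\beta$ is its minimizer $P_{\star}$. So the only critical point of $\phi$ is $C_{\star}:=\pi(P_{\star})$, which depends smoothly on $\Sigma$. At $P_{\star}$, the Hessian of $\beta$ is positive definite in any coordinates. The Hessian of $\phi$ at $C_{\star}$ is a Schur complement of it, so $C_{\star}$ is a nondegenerate minimum.

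Let $\nabla\phi$ be the gradient with respect to $C$, for the real Frobenius inner product. The graph of $C_{\star}$ has an open neighborhood in $\Sol$ on which
\[
0<\langle\nabla\phi,C-C_{\star}\rangle<1\qquad\text{for }C\neq C_{\star}.
\]
Choose a smooth $\chi:\Sol\to[0,1]$ that is supported in this neighborhood and equals $1$ near the graph. For each $\Sigma$, consider the vector field
\[
\nu:=\chi\,(C-C_{\star})+(1-\chi)\frac{\nabla\phi}{1+\|\nabla\phi\|^{2}}.
\]
Away from $C_{\star}$ we have $0<\langle\nabla\phi,\nu\rangle\leq1$. Since the sublevel sets are compact, the flow $\varphi_{t}$ of $\nu$ exists for all real $t$, and every orbit tends to $C_{\star}$ as $t\to-\infty$. Near $C_{\star}$, the flow is $\varphi_{t}(C)=C_{\star}+e^{t}(C-C_{\star})$.

Define
\[
\Xi(\Sigma,\Delta):=\varphi_{t}(C_{\star}+e^{-t}\Delta),
\]
where $t$ is so large that the segment from $C_{\star}$ to $C_{\star}+e^{-t}\Delta$ lies in the interior of $\{\chi=1\}$. The value does not depend on $t$. Locally in $(\Sigma,\Delta)$ a single $t$ can be used, so the resulting map is a local diffeomorphism. It is injective, because a common $t$ can be used for any two points. It is surjective, because every backward orbit tends to $C_{\star}$.
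\end{proof}

\begin{Remark}
Suppose that $A$, $B$, $C_{0}$, $N$ and $\Sigma$ are real. Complex conjugation then maps stationary models for $\Pi$ to stationary models for $\bar\Pi$. By uniqueness, a real weight gives a real solution. By convexity of \eqref{eq:weights}, every real solution comes from a real weight. In Theorem~\ref{thm:cell}, the cutoff $\chi$ can be chosen invariant under conjugation, so the real solutions form a set diffeomorphic to $\R^{m(n-m)}$. For real covariance extension, this is $\R^{m^{2}p}$. \hfill$\diamondsuit$
\end{Remark}

\section{Concluding remarks}\label{sec:concl}

We have shown that the vector ARMA solutions of the multivariable estimation problem are exactly the optimizers of one family of strictly concave criteria. Each can be computed by determinant maximization, and together they form a Euclidean cell.

The parameter differs from the one used in the scalar theory. Many weights give the same solution, as described by \eqref{eq:weights}. The one-to-one coordinates of Theorem~\ref{thm:cell} come from a flow rather than from a single convex program, and they are not spectral zeros. We make no claim about uniqueness for a prescribed moving-average part, or about the nongeneric spectra of degree at most $n-m$ that lie outside the class in Remark~\ref{rem:class}. Two questions seem natural. Can an explicit convex family of weights meet each set \eqref{eq:weights} exactly once? Can \eqref{eq:maxdet} be solved by a globally convergent fixed-point iteration as simple as that of Pavon and Ferrante?

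\begin{thebibliography}{99}

\bibitem{GL03} T.~T. Georgiou and A.~Lindquist, ``Kullback--Leibler approximation of spectral density functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

\bibitem{Kal81} R.~E. Kalman, ``Realization of covariance sequences,'' in \emph{Proc. Toeplitz Memorial Conference}, Tel Aviv, 1981.

\bibitem{BGL01} C.~I. Byrnes, T.~T. Georgiou, and A.~Lindquist, ``A generalized entropy criterion for Nevanlinna--Pick interpolation with degree constraint,'' \emph{IEEE Trans. Autom. Control}, vol.~46, 2001.

\bibitem{BL89} C.~I. Byrnes and A.~Lindquist, ``On the geometry of the Kimura--Georgiou parameterization of modelling filters,'' \emph{Int. J. Control}, vol.~50, 1989.

\bibitem{BLGM95} C.~I. Byrnes, A.~Lindquist, S.~V. Gusev, and A.~S. Matveev, ``A complete parameterization of all positive rational extensions of a covariance sequence,'' \emph{IEEE Trans. Autom. Control}, vol.~40, 1995.

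\bibitem{BGL98} C.~I. Byrnes, S.~V. Gusev, and A.~Lindquist, ``A convex optimization approach to the rational covariance extension problem,'' \emph{SIAM J. Control Optim.}, vol.~37, 1998.

\bibitem{PF06} M.~Pavon and A.~Ferrante, ``On the Georgiou--Lindquist approach to constrained Kullback--Leibler approximation of spectral densities,'' \emph{IEEE Trans. Autom. Control}, vol.~51, 2006.

\bibitem{FRT11} A.~Ferrante, F.~Ramponi, and F.~Ticozzi, ``On the convergence of an efficient algorithm for Kullback--Leibler approximation of spectral densities,'' \emph{IEEE Trans. Autom. Control}, vol.~56, 2011.

\bibitem{Bag18} G.~Baggio, ``Further results on the convergence of the Pavon--Ferrante algorithm for spectral estimation,'' \emph{IEEE Trans. Autom. Control}, vol.~63, 2018; arXiv:1612.03570.

\bibitem{BLN03} A.~Blomqvist, A.~Lindquist, and R.~Nagamune, ``Matrix-valued Nevanlinna--Pick interpolation with complexity constraint: An optimization approach,'' \emph{IEEE Trans. Autom. Control}, vol.~48, 2003.

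\bibitem{FPR08} A.~Ferrante, M.~Pavon, and F.~Ramponi, ``Hellinger versus Kullback--Leibler multivariable spectrum approximation,'' \emph{IEEE Trans. Autom. Control}, vol.~53, 2008.

\bibitem{FMP12} A.~Ferrante, C.~Masiero, and M.~Pavon, ``Time and spectral domain relative entropy: A new approach to multivariate spectral estimation,'' \emph{IEEE Trans. Autom. Control}, vol.~57, 2012.

\bibitem{Z14} M.~Zorzi, ``A new family of high-resolution multivariate spectral estimators,'' \emph{IEEE Trans. Autom. Control}, vol.~59, 2014.

\bibitem{G83} T.~T. Georgiou, \emph{Partial Realization of Covariance Sequences}. Ph.D. thesis, University of Florida, 1983.

\bibitem{TG10} M.~S. Takyar and T.~T. Georgiou, ``Analytic interpolation with a degree constraint for matrix-valued functions,'' \emph{IEEE Trans. Autom. Control}, vol.~55, 2010.

\bibitem{FPZ10} A.~Ferrante, M.~Pavon, and M.~Zorzi, ``Application of a global inverse function theorem of Byrnes and Lindquist to a multivariable moment problem with complexity constraint,'' in \emph{Three Decades of Progress in Control Sciences}. Springer, 2010.

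\bibitem{ZB19} B.~Zhu and G.~Baggio, ``On the existence of a solution to a spectral estimation problem \`a la Byrnes--Georgiou--Lindquist,'' \emph{IEEE Trans. Autom. Control}, vol.~64, 2019.

\bibitem{CL20} Y.~Cui and A.~Lindquist, ``The covariance extension equation: A Riccati-type approach to analytic interpolation,'' arXiv:2010.07081, 2020.

\bibitem{G06} T.~T. Georgiou, ``Relative entropy and the multivariable multidimensional moment problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{Zhu19} B.~Zhu, ``On the uniqueness result of Theorem 6 in `Relative entropy and the multivariable multidimensional moment problem','' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{ZZ26} B.~Zhu and M.~Zorzi, ``On the spectral estimation of VARMA processes,'' arXiv:2611.13973, 2026.

\bibitem{MR76} C.~T. Mullis and R.~A. Roberts, ``The use of second-order information in the approximation of discrete-time linear systems,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~24, 1976.

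\bibitem{In83} Y.~Inouye, ``Approximation of multivariable linear systems with impulse response and autocorrelation sequences,'' \emph{Automatica}, vol.~19, 1983.

\bibitem{En11} P.~Enqvist, ``Generalizing the Markov and covariance interpolation problem using input-to-state filters,'' arXiv:1104.1389, 2011.

\bibitem{Ih84} S.~Ihara, ``Maximum entropy spectral analysis and ARMA processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.

\bibitem{Fr85} J.~Franke, ``ARMA processes have maximal entropy among time series with prescribed autocovariances and impulse responses,'' \emph{Adv. Appl. Probab.}, vol.~17, 1985.

\bibitem{BEFB94} S.~Boyd, L.~El~Ghaoui, E.~Feron, and V.~Balakrishnan, \emph{Linear Matrix Inequalities in System and Control Theory}. SIAM, 1994.

\bibitem{HZ23} B.~Hu and Y.~Zheng, ``Connectivity of the feasible and sublevel sets of dynamic output feedback control with robustness constraints,'' \emph{IEEE Control Syst. Lett.}, vol.~7, 2023.

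\bibitem{LP15} A.~Lindquist and G.~Picci, \emph{Linear Stochastic Systems}. Springer, 2015.

\bibitem{G02} T.~T. Georgiou, ``The structure of state covariances and its relation to the power spectrum of the input,'' \emph{IEEE Trans. Autom. Control}, vol.~47, 2002.

\bibitem{VBW98} L.~Vandenberghe, S.~Boyd, and S.-P. Wu, ``Determinant maximization with linear matrix inequality constraints,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~19, 1998.

\end{thebibliography}

\end{document}
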